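\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\val}{val}

\newcommand{\problembox}[3]{%
\par\addvspace{.5\baselineskip}\noindent
\begin{tabularx}{\linewidth}{|@{\hspace{5pt}}l@{\hspace{5pt}}X}
\multicolumn{2}{@{}l}{#1}\\
\textbf{Given:} & #2\\
\textbf{Task:} & #3
\end{tabularx}\par\addvspace{.5\baselineskip}}

\title{Short Proofs for Recoverable Robust Optimization\\ with Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In recoverable robust optimization with \emph{commitment}, up to $k$ elements fail after a solution has been chosen. The surviving elements must be kept, and up to $\ell$ elements may be added. Hommelsheim, Megow, Muluk and Peis proved that, for $k\le\ell$, every maximum-weight basis of a matroid is an optimal first-stage solution. We prove this in a few lines from the matroid axioms alone. We also give a short proof of their converse for non-matroids, closing a gap in the original argument. Finally, we reprove their polynomial-time result for interval scheduling with one failure and any constant number $p$ of additions. The proof encodes all schedules and their regrets as paths in one acyclic digraph, and it gives running time $n^{O(p^2)}$.
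\end{abstract}

\section{Introduction}

Robust optimization asks for decisions that remain good when the data turn out unfavorably. In the recoverable variant of Liebchen, L\"ubbecke, M\"ohring and Stiller~\cite{LLMS}, a decision may be repaired, within limits, once the scenario is known. Some repairs are unacceptable, however: a cancelled booking does not entitle a provider to revoke other bookings. Hommelsheim, Megow, Muluk and Peis~\cite{HMMP} therefore introduced a model in which a repair can only add elements. The purpose of this paper is to simplify the proofs of their two principal positive results.

\paragraph{Recoverable Robust Optimization with Commitment.}
Let $E$ be a finite set, $\mathcal F\subseteq 2^E$ a non-empty downward-closed family, and $w\colon E\to\mathbb R_{\ge0}$ a weight function. The \emph{nominal} problem is to maximize $w(S)=\sum_{e\in S}w(e)$ over $S\in\mathcal F$. In the robust problem, we choose a \emph{first-stage solution} $S\in\mathcal F$, an adversary deletes a set $F\subseteq E$ of at most $k$ elements, and we add a \emph{recourse} $R$ of at most $\ell$ elements. The weight we can reach is
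\[
\val(S,F)\coloneqq\max\bigl\{w((S\setminus F)\cup R)\ \big|\ R\subseteq E\setminus F,\ |R|\le\ell,\ (S\setminus F)\cup R\in\mathcal F\bigr\}.
\]
The \emph{$(k,\ell)$-robust counterpart} asks for an $S\in\mathcal F$ that maximizes
\[
\val(S)\coloneqq\min_{F\subseteq E,\ |F|\le k}\val(S,F).
\]
The deleted elements need not belong to $S$.

\paragraph{Bounded-Regret Problem.}
The \emph{regret} of $S$ under $F$ is $\Delta(F,S)\coloneqq w(S)-\val(S,F)$, which may be negative. We write $\Delta(S)$ for its maximum over all $F$ with $|F|\le k$, so that $\val(S)=w(S)-\Delta(S)$. Given $\lambda\in\mathbb R$, the \emph{bounded-regret problem} of~\cite{HMMP} is to maximize $w(S)$ subject to $S\in\mathcal F$ and $\Delta(S)\le\lambda$.

\subsection{Our Contribution}

Table~\ref{tab:results} lists the theorems that we reprove, each in its full generality. We use no result of~\cite{HMMP}, and we do not revisit its results on bipartite graphs.

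\begin{table}[t]
\centering\small
\begin{tabular}{l|cc|l}
\toprule
 & in \cite{HMMP} & here & proof here\\
\midrule
Matroids, $k\le\ell$ & Thm.~3.2 & Thm.~\ref{thm:matroid} & one swap, from the axioms\\
Non-matroids & Thm.~3.4 & Thm.~\ref{thm:converse} & one explicit weight function\\
Intervals, $k=1$, constant $\ell=p$ & Thms.~4.1, 4.5 & Thm.~\ref{thm:interval} & longest paths in one digraph\\
\bottomrule
\end{tabular}
\caption{The results reproved in this paper.}
\label{tab:results}
\end{table}

\paragraph{Robust Matroid.}
The central theorem of~\cite{HMMP} says that a maximum-weight basis is an optimal first-stage solution whenever $k\le\ell$. The original proof first identifies the best repair after one deletion, using strong basis exchange, fundamental circuits and circuit elimination. It then runs two sequences of deletions and repairs in parallel. We treat the whole deleted set at once. One swap shows that some best solution avoiding the deleted set retains all surviving elements of the basis, and counting bounds the recourse. Only the defining exchange property of matroids is used. For the converse we use new weights, since the original ones do not always suffice (Example~\ref{ex:gap}).

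\paragraph{Robust Stable Set in Interval Graphs.}
The algorithm of~\cite{HMMP} distinguishes private, universal and extra backups, and it reduces to an auxiliary problem on two-colored intervals with its own dynamic program. For $p>1$ it also needs a perturbation of the weights, a structural bound on the number of universal backups, and $n^{O(p^3)}$ guesses. None of these steps is needed here. We record how much recourse weight is available to the left and to the right of each gap of a schedule. With this information every regret can be read off locally, by the same argument for all $p$.

\subsection{Further Related Work}

The statement behind our matroid proof, Lemma~\ref{lem:keep}, is a form of a known fact: elements of an optimal basis stay optimal when other elements get worse. Only the derivation below is ours. Fafianie, Kratsch and Quyen~\cite{FKQ} prove a version for minimum-weight bases by induction on the number of changed elements and a case analysis of circuits. For spanning trees they use one exchange with a closest optimum. The choice of a closest optimum also appears in~\cite[Lemma~3.1]{HMMP}, and we adopt it.

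The shortest earlier route that we know goes through the greedy algorithm. It accepts an element exactly when the earlier elements do not span it, and deletions can only shrink that span. This is the substitutability of the greedy choice function~\cite{Fleiner,Yokoi}; see also~\cite{Singla} for a recent use. That route rests on three prior facts: the optimality of the greedy algorithm, the description of its output by spans, and the existence of a tie-breaking rule that produces the given optimal basis. Our proof needs none of them. Nor does it need Brualdi's strong basis exchange theorem~\cite{Brualdi}, although it amounts to finding such an exchange directly.

For intervals, the enumeration of regret thresholds and the attention to the gaps of a schedule are taken from~\cite{HMMP}. Viewing schedules as paths is classical. Annotating each position with one state computed from the left and one computed from the right is a familiar device from automata theory, going back to Sch\"utzenberger~\cite{Schutzenberger}.

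\section{Preliminaries}

We abbreviate $X\cup\{g\}$ and $X\setminus\{g\}$ by $X+g$ and $X-g$. A non-empty downward-closed family $\mathcal F\subseteq2^E$ is a \emph{matroid} if it has the \emph{exchange property}:
\begin{equation}\label{eq:exchange}
X,Y\in\mathcal F,\ |X|<|Y|\quad\Longrightarrow\quad X+g\in\mathcal F\ \text{ for some } g\in Y\setminus X.
\end{equation}
Its members are \emph{independent}, and its maximal members are \emph{bases}. By~\eqref{eq:exchange}, all bases have the same size. If $X$ is independent and $Y$ is a basis, then repeated use of~\eqref{eq:exchange} gives a basis between $X$ and $X\cup Y$. We call this \emph{completing $X$ from $Y$}.

Running times count arithmetic operations and comparisons, and a matroid is given by an independence oracle.

\section{Robust Matroid}

We begin with the robust counterpart of the maximum-weight independent set problem.

\problembox{$(k,\ell)$-\textsc{Robust Matroid}}
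{A matroid $\mathcal F\subseteq2^E$ and weights $w\colon E\to\mathbb R_{\ge0}$.}
{Find an independent set $S$ that maximizes $\val(S)$.}

\begin{lemma}\label{lem:keep}
Let $B$ be a maximum-weight basis and $F\subseteq E$. Among the bases $J$ that maximize $w(J\setminus F)$, choose one with $|J\cap B|$ largest. Then $B\setminus F\subseteq J$.
\end{lemma}

\begin{proof}
Suppose that some $b\in B\setminus F$ is not in $J$, and put
\[
A\coloneqq\{x\in J\mid x\in B\ \text{ or }\ w(x)>w(b)\}.
\]
Complete $A$ from $B$ to a basis $C$. If $b\notin C$, then~\eqref{eq:exchange} gives a basis $B-b+y$ with $y\in C\setminus B\subseteq A\setminus B$. This basis is heavier than $B$, which is impossible. Hence $b\in C$, and $A+b$ is independent.

Completing $A+b$ from $J$ now gives a basis $J-x+b$ with $x\in J\setminus A$. Thus $x\notin B$ and $0\le w(x)\le w(b)$. As $b\notin F$, this swap does not decrease $w(J\setminus F)$. It increases $|J\cap B|$, contrary to the choice of $J$.
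\end{proof}

\begin{theorem}\label{thm:matroid}
If $k\le\ell$, then every maximum-weight basis $B$ is an optimal first-stage solution for $(k,\ell)$-\textsc{Robust Matroid}.
\end{theorem}

\begin{proof}
Let $|F|\le k$, take $J$ from Lemma~\ref{lem:keep}, and let $R\coloneqq J\setminus(B\cup F)$. Then $(B\setminus F)\cup R=J\setminus F$ and
\[
|R|\le|J\setminus B|=|B\setminus J|\le|F|\le\ell .
\]
So $\val(B,F)\ge w(J\setminus F)$. Every independent set avoiding $F$ extends to a basis and therefore weighs at most $w(J\setminus F)$. Hence $\val(B,F)\ge\val(S,F)$ for every independent set $S$. Now take the minimum over $F$.
\end{proof}

The greedy algorithm finds a maximum-weight basis in polynomial time~\cite{Edmonds}, so the robust problem is polynomial-time solvable for $k\le\ell$, even if $k$ and $\ell$ are part of the input. The theorem also covers nominal optima that are not bases. Such a set extends to a maximum-weight basis by elements of weight zero, and the same recourse $R$ gives the same weight.

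Conversely, the conclusion fails for every other downward-closed family.

\begin{theorem}\label{thm:converse}
Let $\mathcal F\subseteq2^E$ be non-empty and downward-closed, but not a matroid. There are weights $w\colon E\to\mathbb R_{\ge0}$ for which no nominal optimum is an optimal first-stage solution of the $(1,\ell)$-robust counterpart, for any $\ell\ge1$.
\end{theorem}

We use the standard fact that a violation of~\eqref{eq:exchange} can be localized (see~\cite[Chapter~39]{Schrijver}), and we include its proof.

\begin{lemma}\label{lem:local}
For $\mathcal F$ as in Theorem~\ref{thm:converse}, there are $Z\subseteq E$ and distinct $a,b,c\in E\setminus Z$ such that $Z+b+c\in\mathcal F$ and $Z+a\in\mathcal F$, but $Z+a+b\notin\mathcal F$ and $Z+a+c\notin\mathcal F$.
\end{lemma}

\begin{proof}
Choose $X,Y$ violating~\eqref{eq:exchange} with $|X\setminus Y|$ smallest. Downward closure rules out $X\subseteq Y$, so we may pick $a\in X\setminus Y$ and set $Z\coloneqq X-a$. By minimality, \eqref{eq:exchange} holds for the pair $Z,Y$ and gives an element $b$. It also holds for $Z+b,Y$ and gives an element $c$. Both lie in $Y\setminus X$, so neither can be added to $X=Z+a$.
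\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $Z,a,b,c$ from Lemma~\ref{lem:local} and let $U\coloneqq Z+a+b+c$. Set $w(c)=1$, $w(a)=2$, $w(z)=3$ for $z\in Z$, $w(b)=5$, and $w=0$ outside $U$.

Let $S$ be a nominal optimum. Since $U-a$ is feasible, $U\setminus S$ has weight at most $2$, so it is $\emptyset$, $\{c\}$ or $\{a\}$. In the first two cases $S$ would contain $Z+a+b$. Hence $S\cap U=Z+b+c$. If $b$ is deleted, then $Z+c$ survives and blocks $a$, so $\val(S)\le w(Z)+1$.

Now consider $Z+b$. If $b$ is deleted, we add $a$ and obtain $w(Z)+2$. Any other deletion leaves at least $w(Z)+5-3$. Thus $\val(Z+b)\ge w(Z)+2>\val(S)$.
\end{proof}

\begin{example}\label{ex:gap}
Let $k=\ell=1$, and let the maximal feasible sets be $\{a\}$ and $\{b,c\}$. The proof of \cite[Theorem~3.4]{HMMP} sets $w(a)=3$ and $w(b)=w(c)=2$, and it assigns the robust value $3$ to $\{b\}$. However, the adversary may delete $c$, after which nothing can be added to $\{b\}$. With these weights all five feasible sets have robust value $2$, so the nominal optimum is also a robust optimum.
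\end{example}

\section{Robust Stable Set in Interval Graphs}

A \emph{job} $j$ is an interval $[a_j,b_j)$ with $a_j<b_j$, and a \emph{schedule} is a set of pairwise disjoint jobs. Schedules are the stable sets of the corresponding interval graph. Throughout this section, $k=1$ and $\ell=p\ge1$.

\problembox{$(1,p)$-\textsc{Robust Interval Scheduling}}
{A set $I$ of $n$ jobs and weights $w\colon I\to\mathbb R_{\ge0}$.}
{Find a schedule $S$ that maximizes $\val(S)$.}

\begin{theorem}\label{thm:interval}
$(1,p)$-\textsc{Robust Interval Scheduling} and its bounded-regret version can be solved in time $n^{O(p^2)}$, which is polynomial for every constant $p$.
\end{theorem}

\subsection{Algorithm Outline and Proof Roadmap}

A deletion changes the jobs available for recourse at only one place on the time line. The other places matter only through the weight that they can supply with each budget $q\le p$. We store these numbers in the nodes of a digraph whose paths are the schedules, and we label nodes and arcs with regrets. Lemma~\ref{lem:paths} verifies this encoding, and the theorem then follows by computing longest paths.

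\paragraph{Defining profiles.}
The \emph{profile} of $X\subseteq I$ is the vector $\pi(X)=(\pi_0(X),\dots,\pi_p(X))$, where $\pi_q(X)$ is the largest weight of a schedule of at most $q$ jobs from $X$. By the definition of regret,
\begin{equation}\label{eq:regret}
\Delta(F,S)=w(S\cap F)-\pi_p(X),\qquad\text{where } X=\{j\in I\setminus F\mid j\text{ meets no job of }S\setminus F\}.
\end{equation}
For vectors indexed by $0,\dots,p$, define the associative product $(\alpha*\beta)_q\coloneqq\max_{0\le r\le q}(\alpha_r+\beta_{q-r})$. If no job of $X$ meets a job of $Y$, then the two sets compete only for the budget, so
\begin{equation}\label{eq:product}
\pi(X\cup Y)=\pi(X)*\pi(Y).
\end{equation}
Let $P$ be the set of all vectors $(\alpha_0,\dots,\alpha_p)$ in which each $\alpha_q$ is the weight of some set of at most $q$ jobs. It contains every profile, and $|P|\le\prod_{q=0}^p(n+1)^q=n^{O(p^2)}$.

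\subsection{The Algorithm for Robust Interval Scheduling}

Write $h\prec j$ if $b_h\le a_j$. Introduce two dummy jobs $\bot\prec\top$ that lie before and after all jobs of $I$, respectively, and let $I(h,j)\coloneqq\{g\in I\mid h\prec g\prec j\}$. We define a digraph $D$.
\begin{itemize}
\item The nodes are the tuples $(\alpha,h,i,\beta)$ with $\alpha,\beta\in P$ and $h\prec i$ in $I\cup\{\bot,\top\}$. The \emph{label} of such a node is
\[
\max_{F\subseteq I(h,i),\ |F|\le1}\ -\bigl(\alpha*\pi(I(h,i)\setminus F)*\beta\bigr)_p .
\]
\item There is an arc from $(\alpha,h,i,\beta)$ to $(\alpha',i,j,\beta')$ whenever
\[
\alpha'=\alpha*\pi(I(h,i))\qquad\text{and}\qquad\beta=\pi(I(i,j))*\beta'.
\]
Its \emph{length} is $w(i)$, and its \emph{label} is $w(i)-\bigl(\alpha*\pi(I(h,j)-i)*\beta'\bigr)_p$.
\end{itemize}
The digraph is acyclic, because the jobs advance along every arc. A path is \emph{complete} if its first node has the form $(0,\bot,\cdot,\cdot)$ and its last node has the form $(\cdot,\cdot,\top,0)$. A path may consist of a single node.

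\begin{lemma}\label{lem:paths}
The complete paths of $D$ correspond bijectively to the schedules. The path of a schedule $S$ has length $w(S)$, and the largest label on its nodes and arcs is $\Delta(S)$.
\end{lemma}

\begin{proof}
A complete path has nodes $v_t=(\alpha^t,s_t,s_{t+1},\beta^t)$ for $t=0,\dots,m$, where
\[
\bot=s_0\prec s_1\prec\dots\prec s_m\prec s_{m+1}=\top .
\]
So $S=\{s_1,\dots,s_m\}$ is a schedule, and the path has length $w(S)$. Call $G_t\coloneqq I(s_t,s_{t+1})$ the $t$-th \emph{gap}. Jobs from different gaps are disjoint. By~\eqref{eq:product} and induction from either end, the arc conditions together with $\alpha^0=\beta^m=0$ are equivalent to
\[
\alpha^t=\pi(G_0\cup\dots\cup G_{t-1})\quad\text{and}\quad\beta^t=\pi(G_{t+1}\cup\dots\cup G_m)\qquad\text{for all }t.
\]
Therefore each schedule arises from exactly one complete path. It remains to evaluate~\eqref{eq:regret} for $|F|\le1$.

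If $F\cap S=\emptyset$, then $X=(G_0\cup\dots\cup G_m)\setminus F$. Deleting a job outside $S$ and outside all gaps has the same effect as deleting nothing, so we may assume that $F\subseteq G_t$ for some $t$. Then~\eqref{eq:product} gives
\[
\Delta(F,S)=-\bigl(\alpha^t*\pi(G_t\setminus F)*\beta^t\bigr)_p .
\]
The maximum of this over all such $F\subseteq G_t$ is the label of $v_t$.

If $F=\{s_t\}$, then $X$ is the union of the three sets
\[
G_0\cup\dots\cup G_{t-2},\qquad I(s_{t-1},s_{t+1})-s_t,\qquad G_{t+1}\cup\dots\cup G_m ,
\]
which are separated by $s_{t-1}$ and $s_{t+1}$. Now~\eqref{eq:product} gives
\[
\Delta(F,S)=w(s_t)-\bigl(\alpha^{t-1}*\pi(I(s_{t-1},s_{t+1})-s_t)*\beta^t\bigr)_p ,
\]
which is the label of the arc from $v_{t-1}$ to $v_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Any profile can be computed by enumeration in time $n^{O(p)}$, so $D$ can be built in time $n^{O(p^2)}$. Given $\lambda$, remove all nodes and arcs whose label exceeds $\lambda$, and find a longest complete path in the remaining acyclic digraph. By Lemma~\ref{lem:paths}, this yields a heaviest schedule $S_\lambda$ with $\Delta(S_\lambda)\le\lambda$, or shows that none exists. This solves the bounded-regret version.

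For the robust problem, do this for each of the $n^{O(p^2)}$ labels $\lambda$ in $D$, and return an $S_\lambda$ that maximizes $w(S_\lambda)-\lambda$. If $S^\star$ is an optimal first-stage solution, then $\lambda^\star\coloneqq\Delta(S^\star)$ is one of the labels. The returned schedule thus satisfies
\[
\val(S_\lambda)\ \ge\ w(S_\lambda)-\lambda\ \ge\ w(S_{\lambda^\star})-\lambda^\star\ \ge\ w(S^\star)-\Delta(S^\star)=\val(S^\star).\qedhere
\]
\end{proof}

\section{Conclusion and Future Research}

For matroids, commitment costs nothing when $k\le\ell$, because a single swap argument shows that the surviving elements never have to be given up. For intervals, two profiles per gap carry all the information that one failure can require.

Both proofs show where the restrictions on the parameters enter. The recourse in Theorem~\ref{thm:matroid} may need as many elements as were deleted, so the argument says nothing about $k>\ell$. In Lemma~\ref{lem:paths}, two failures could occur far apart and compete for the same budget, and their regret would not be visible at one node or arc. The complexity of these cases, which was raised in~\cite{HMMP}, is not settled by our arguments.

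\end{document}
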